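\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of Brown's flatness criterion for central subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Brown characterises the flatness of a Cohen-Macaulay
noetherian algebra over a smooth central subalgebra by the
Gelfand-Kirillov dimensions of its fibres. We give a short,
self-contained proof, which includes the local form of the theorem
over a singular base. Both implications come from one lower bound for
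the dimension of a fibre. This bound is proved by dimension shifting,
and it replaces the theory of depth used in the original argument.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{opening}
Fix an uncountable algebraically closed field $k$, an affine noetherian
$k$-algebra $A$ of finite Gelfand-Kirillov dimension, and an affine
domain $Z$ which is a central subalgebra of $A$. The factors $A/\m A$,
for $\m$ a maximal ideal of $Z$, form a family of algebras. When can
the flatness of this family be read off from the growth of its members?
Brown gave an answer in \cite[Theorem 5.1]{Br}, and our purpose is to
prove his theorem in a simpler way. The full statement is in
(\ref{statement}). Over a smooth base it reads:

\begin{thm}[Brown]
Assume that $A$ is Cohen-Macaulay, that $Z$ is smooth, and that no
maximal ideal of $Z$ generates the unit ideal of $A$. Then flatness of
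$A$ over $Z$ is equivalent to unruffledness of $Z$ in $A$.
\end{thm}

\subsection{}\label{terms}
Here is the terminology. Modules are left modules, and $\GK$ stands for
Gelfand-Kirillov dimension, taken over $k$ unless a subscript indicates
another field; we put $\GK 0=-\infty$. A finitely generated $A$-module
$M$ has \emph{grade} $j(M)=\inf\{q:\Ext^q_A(M,A)\neq 0\}$, and one
calls $A$ \emph{Cohen-Macaulay} when $j(M)+\GK M=\GK A$ for every such
$M\neq 0$. Writing $Q$ for the fraction field of $Z$, set
\[
n=\GK A,\qquad d=\dim Z,\qquad g=\GK_Q(Q\otimes_Z A).
\]
A maximal ideal $\m$ of $Z$ is a \emph{smooth point} if $Z_\m$ is
regular, and $Z$ is \emph{smooth} if all its maximal ideals are smooth
points. We say that $Z$ is \emph{unruffled in $A$ at $\m$} if
$\GK(A/\m A)=g$, and \emph{unruffled in $A$} if this is so at every
$\m$. The condition first appeared in the work of Borho and Joseph on
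enveloping algebras \cite[5.8]{BJ}; the name is Brown's.

\subsection{}\label{idea}
The theorem is a noncommutative form of ``miracle flatness''
\cite[Theorem 23.1]{Ma}. Gee and Newton have another such form, for
modules over Iwasawa algebras \cite[Appendix A]{GN}, but the only proof
of Brown's theorem known to us is the original one. That proof develops
a theory of depth for bimodules, using Koszul complexes and affiliated
primes, and identifies depth with grade \cite[3.1--3.6]{Br}. It then
bounds $\GK(A/\mathfrak{p}A)$ for non-maximal primes $\mathfrak{p}$ by
an induction \cite[4.1--4.3]{Br}, in order to show that a certain
regular sequence on $A$ is a system of parameters in $Z_\m$. The
converse needs a further argument with regular sequences.

We replace all of these steps by one implication, valid at any smooth
point $\m$ when $A$ is Cohen-Macaulay:
\begin{equation}\label{key}
\Tor_i^Z(A,Z/\m)\neq 0\quad\Longrightarrow\quad \GK(A/\m A)\geq n-d+i.
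\end{equation}
The case $i\geq 1$ gives flatness, and the case $i=0$ gives the
converse. The point is to apply the Cohen-Macaulay hypothesis to the
highest non-zero $\Tor$ module, whose grade is easy to bound, instead
of to $A/\m A$.

\subsection{}\label{credit}
The bound on the grade comes from the argument which Peskine and Szpiro
used for their acyclicity lemma \cite{PS}. The closest noncommutative
result is due to Bath \cite[Lemma 1.2]{Ba}, who obtains the same bound
for a wider class of complexes over Auslander regular rings. Our
algebra need not be Auslander regular, but our complex consists of
projective modules, and then no such hypothesis is required.

Besides (\ref{key}) we use three lemmas, which are essentially known
and also figure in Brown's proof. Lemma (\ref{generic}) is the
inequality of Smith and Zhang \cite[Corollary 2]{SZ}. Lemma
(\ref{special}) is \cite[Lemma 2.5]{Br}; we derive it from the standard
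fact that linear independence lifts in a flat module over a local ring
(compare \cite[Theorem 7.10]{Ma}). Lemma (\ref{test}) is a variant of
\cite[Lemma 3.7]{Br}, proved by the same countability device, but
without assuming finite flat dimension. Each is proved here in a few
lines, so that only textbook facts are quoted.

\subsection{}
Section \ref{growth} contains the two lemmas on growth, and Section
\ref{homological} contains (\ref{key}) and the test for flatness. The
theorem is deduced in Section \ref{main}. Section \ref{last} records a
by-product of the proof and a question.

\section{Growth of the fibres}\label{growth}

\subsection{Standing hypotheses}\label{stand}
From now on $k$ is an algebraically closed field, $A$ is an affine
noetherian $k$-algebra of finite GK-dimension, and $Z$ is an affine
central subalgebra which is a domain. We keep the notation $Q,n,d,g$ of
(\ref{terms}), and write $A_\m=Z_\m\otimes_Z A$. In \cite[2.1]{Br} it
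is also assumed that $A$ is torsion-free over $Z$ and that GK-dimension
is exact, partitive and integer-valued. We shall not need these
assumptions. About the GK-dimension of modules we use only that a
module over an algebra $B$ has dimension at most $\GK B$
\cite[Proposition 5.1]{KL}.

Fix a finite dimensional generating subspace $V$ of $A$ which contains
$1$ and $d$ algebraically independent elements $z_1,\ldots,z_d$ of $Z$.
Let $r(s)$ be the largest size of a $Z$-linearly independent subset of
$V^s$. Clearing denominators shows that $r(s)$ is the dimension of the
$Q$-span of the image of $V^s$ in $Q\otimes_Z A$. Thus
\begin{equation}\label{defs}
n=\limsup_{s\to\infty}\frac{\log\dim_k V^s}{\log s},\qquad
g=\limsup_{s\to\infty}\frac{\log r(s)}{\log s}.
\end{equation}

\subsection{The generic fibre}\label{generic}

\begin{lem}
Under the hypotheses (\ref{stand}), $g\leq n-d$.
\end{lem}

\begin{proof}
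Multiply $r(s)$ elements of $V^s$ which are independent over $Z$ by the
monomials of degree at most $s$ in $z_1,\ldots,z_d$. The products lie
in $V^{2s}$ and are independent over $k$. Hence
$\dim_k V^{2s}\geq\binom{s+d}{d}r(s)$, and (\ref{defs}) gives
$n\geq d+g$.
\end{proof}

\subsection{The fibre at a point of flatness}\label{special}

\begin{lem}
Let $\m$ be a maximal ideal of $Z$ such that $A_\m$ is flat over
$Z_\m$. Then $\GK(A/\m A)\leq g$.
\end{lem}

\begin{proof}
It is enough to show that elements $a_1,\ldots,a_t$ of $A$ which are
independent over $k$ modulo $\m A$ are independent over $Z$. For then
the image of $V^s$ in $A/\m A$ has dimension at most $r(s)$, and
(\ref{defs}) applies.

Let $\sum y_\ell a_\ell=0$ with $y_\ell\in Z$, and put
$J=\sum y_\ell Z_\m$. By flatness the map
$J\otimes_{Z_\m}A_\m\to A_\m$ is injective, so
$\sum y_\ell\otimes a_\ell=0$. Passing to
$(J/\m J)\otimes_k(A/\m A)$, we see that every $y_\ell$ lies in $\m J$.
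So $J=\m J$, and $J=0$ by Nakayama's lemma. As $Z$ is a domain, every
$y_\ell$ is zero.
\end{proof}

\section{Homological tools}\label{homological}

\subsection{Tor and the dimension of a fibre}\label{bound}
We now prove (\ref{key}). This is the only place where the
Cohen-Macaulay property is used.

\begin{prop}
Suppose that $A$ is Cohen-Macaulay and that $\m$ is a smooth point. If
$i\geq 0$ and $\Tor_i^Z(A,Z/\m)\neq 0$, then $\GK(A/\m A)\geq n-d+i$.
\end{prop}

\begin{proof}
The $Z$-module $Z/\m$ is supported only at $\m$, and $Z_\m$ is regular
of dimension $d$. So $Z/\m$ has a resolution of length $d$ by finitely
generated projective $Z$-modules. Applying $A\otimes_Z-$ gives a
complex
\[
0\To F_d\To\cdots\To F_1\To F_0\To 0
\]
of finitely generated projective $A$-modules with homology
$\Tor_*^Z(A,Z/\m)$. Increasing $i$ strengthens the conclusion, so we
may assume that $T=\Tor_i^Z(A,Z/\m)$ is the highest non-zero homology
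module. Since $A$ is noetherian and $Z$ is central, $T$ is a finitely
generated $A$-module killed by $\m$.

We claim that $j(T)\leq d-i$. Put $C_p=\coker(F_{p+1}\to F_p)$. Then
$T\subseteq C_i$ and $C_d=F_d$, and the choice of $i$ gives exact
sequences
\[
0\To C_{p+1}\To F_p\To C_p\To 0\qquad (i\leq p<d).
\]
If $j(T)>d-i$, then $\Ext_A^q(T,F_p)=0$ for all $p$ and all
$q\leq d-i$. The connecting maps of these sequences therefore give
injections
\[
\Hom_A(T,C_i)\hookrightarrow\Ext^1_A(T,C_{i+1})\hookrightarrow\cdots
\hookrightarrow\Ext_A^{d-i}(T,C_d)=0.
\]
This contradicts $0\neq T\subseteq C_i$, and proves the claim. As $T$
is an $A/\m A$-module and $A$ is Cohen-Macaulay,
\[
\GK(A/\m A)\ \geq\ \GK T\ =\ n-j(T)\ \geq\ n-d+i.\qedhere
\]
\end{proof}

\subsection{Testing flatness at maximal ideals}\label{test}

\begin{lem}
Suppose that $k$ is uncountable, and let $M$ be a $Z$-module of at most
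countable dimension over $k$. If $M$ is not flat, then
$\Tor_i^Z(M,Z/\m)\neq 0$ for some maximal ideal $\m$ and some
$i\geq 1$.
\end{lem}

\begin{proof}
Since $M$ is not flat, there are ideals $J$ such that
$T=\Tor_i^Z(M,Z/J)\neq 0$ for some $i\geq 1$. Choose $J$ maximal among
these ideals, and fix such an $i$. For $z\in Z\setminus J$ consider the
exact sequence
\[
0\To Z/(J:z)\overset{z}{\To}Z/J\To Z/(J+zZ)\To 0.
\]
By the choice of $J$, the functors $\Tor_i^Z(M,-)$ and
$\Tor_{i+1}^Z(M,-)$ vanish on $Z/(J+zZ)$. So the first map induces an
isomorphism $\Tor_i^Z(M,Z/(J:z))\cong T$. Maximality now forces
$(J:z)=J$, and the isomorphism is multiplication by $z$ on $T$. Hence
$J$ is prime, and $T$ is a non-zero vector space over the fraction
field $K$ of $Z/J$.

Now $T$ is a subquotient of a finite direct sum of copies of $M$, so
$\dim_k K\leq\dim_k T$ is at most countable. If $x\in K$ were
transcendental over $k$, the uncountably many elements
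$(x-\lambda)^{-1}$, $\lambda\in k$, would be linearly independent. So
$K=k$, and $J$ is a maximal ideal.
\end{proof}

\section{The main theorem}\label{main}

\subsection{}\label{statement}
Here is the full statement of \cite[Theorem 5.1]{Br}.

\begin{thm}
Assume (\ref{stand}), with $k$ uncountable and $A$ Cohen-Macaulay, and
let $I$ be the ideal of $Z$ which defines the singular locus.

1. Suppose that $Z$ is unruffled in $A$ at every smooth point. Then
$A[c^{-1}]$ is flat over $Z[c^{-1}]$ whenever $0\neq c\in I$.

2. Let $\m$ be a smooth point with $\m A\neq A$. If $A_\m$ is flat over
$Z_\m$, then $Z$ is unruffled in $A$ at $\m$.

3. If $Z$ is smooth and $\m A\neq A$ for every maximal ideal $\m$, then
$A$ is flat over $Z$ exactly when $Z$ is unruffled in $A$.
\end{thm}

When $Z$ is smooth we have $I=Z$, so part 3 follows from part 1 with
$c=1$ together with part 2.

\subsection{Proof of (\ref{statement})1}\label{proof1}
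Suppose that $A[c^{-1}]$ is not flat over $Z[c^{-1}]$. Then it is not
flat over $Z$. It is an affine algebra, so its dimension over $k$ is at
most countable, and Lemma (\ref{test}) gives a maximal ideal $\m$ and
an integer $i\geq 1$ with
\[
\Tor_i^Z(A,Z/\m)[c^{-1}]\ \cong\ \Tor_i^Z(A[c^{-1}],Z/\m)\ \neq\ 0.
\]
This module is killed by $\m$, so $c\notin\m$, and hence $\m$ is a
smooth point. By Proposition (\ref{bound}) and Lemma (\ref{generic}),
\[
\GK(A/\m A)\ \geq\ n-d+i\ >\ g,
\]
contrary to unruffledness at $\m$. \qed

\subsection{Proof of (\ref{statement})2}\label{proof2}
Here $\Tor_0^Z(A,Z/\m)=A/\m A\neq 0$. Lemma (\ref{generic}),
Proposition (\ref{bound}) with $i=0$, and Lemma (\ref{special}) give,
in turn,
\[
g\ \leq\ n-d\ \leq\ \GK(A/\m A)\ \leq\ g.
\]
So $\GK(A/\m A)=g$. \qed

\subsection{Example}\label{example}
\emph{Unruffledness at a single smooth point $\m$ does not make $A_\m$
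flat over $Z_\m$.} Thus part 1 cannot be stated one point at a time.
(Such a statement is made for commutative $A$ in \cite[2.4, Example
3]{Br}, but it is not used in proving the main theorem there.) Take the
commutative algebras
\[
A=k[u,y,w,(y+w)^{-1}],\qquad Z=k[x,y,z],\qquad\text{where }
x=uw,\quad z=w(w-1).
\]
Then $A$ is a smooth domain, algebraic over the polynomial algebra $Z$,
so $g=0$. For $\m=(x,y,z)$ we have $A/\m A=k$, so $Z$ is unruffled at
$\m$. However $wA\cap Z=(x,z)\subseteq\m$, so the discrete valuation
ring $R=A_{wA}$ is a localisation of $A_\m$. If $A_\m$ were flat, then
$z$ would act injectively on $R/xR$, as it does on $Z/xZ$. It does not,
since $xR=wR=zR$.

\section{An application and a question}\label{last}

\subsection{Flat dimension}
For the theorem we needed (\ref{key}) only to distinguish $i=0$ from
$i>0$. Used in full, it says that a small jump in the dimension of the
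fibres allows only a small failure of flatness.

\begin{cor}
Assume (\ref{stand}), with $k$ uncountable, $A$ Cohen-Macaulay and $Z$
smooth. Let $e\geq 0$ be an integer such that
$\GK(A/\m A)\leq n-d+e$ for every maximal ideal $\m$. Then the
$Z$-module $A$ has flat dimension at most $e$.
\end{cor}

\begin{proof}
Otherwise $\Tor^Z_{e+1}(A,Z/J)\neq 0$ for some ideal $J$. The proof of
Lemma (\ref{test}), with $i>e$ in place of $i\geq 1$, gives a maximal
ideal $\m$ with $\Tor_i^Z(A,Z/\m)\neq 0$ for some $i>e$. This
contradicts Proposition (\ref{bound}).
\end{proof}

\subsection{Countable fields}
The uncountability of $k$ enters only in the last paragraph of the
proof of Lemma (\ref{test}). In particular, (\ref{statement})2 holds
over every algebraically closed field. So does (\ref{statement})1,
provided that each simple $A[c^{-1}]$-module is killed by a maximal
ideal of $Z$. Indeed, for $M=A[c^{-1}]$ the module $T$ in that proof is
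finitely generated over $A[c^{-1}]$. It therefore has a simple
quotient, and so $\m T\neq T$ for some maximal ideal $\m$. Since the
elements of $Z\setminus J$ act bijectively on $T$, it follows that
$J=\m$. Is (\ref{statement})1 true over a countable algebraically
closed field without this proviso?

\end{document}
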